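\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\End}{\operatorname{End}}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}\noindent{\bf(\thepara)}\quad}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}

\title{The Bubble Algebra:\\ Semisimplicity from Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grimm and Martin that the bubble
algebra is semisimple away from roots of unity, with the standard modules as
its irreducible modules. A sum over the height functions of a diagram defines
a homomorphism to a direct sum of matrix algebras. Every diagram has a largest
height function, so this homomorphism is triangular, and hence an isomorphism.
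The proof holds over any field and for any number of colours, and it assumes
nothing about the representations of the Temperley--Lieb algebra. One explicit
element shows that, for two or more colours, it covers every semisimple case.
\end{abstract}

\section{Introduction}

Multi-colour versions of the Temperley--Lieb algebra \cite{TL} arose in the
work of Grimm and Pearce \cite{GP} on solvable lattice models. Grimm and
Martin \cite{GM} realised them as diagram algebras, the \emph{bubble algebras},
and determined the generic representation theory of the two-colour algebra
$T^2_n(q_r,q_b)$. Their main result (Theorems~1 and~2 of \cite{GM}, sharpened
in its Proposition~6) says that this algebra is semisimple when neither $q_r$
nor $q_b$ is a root of unity, and that whenever it is semisimple its standard
modules form a complete set of irreducibles.

The proof in \cite{GM} uses localisation functors, a restriction rule and
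Frobenius reciprocity to reduce the question to Gram determinants of the
Temperley--Lieb algebra, whose zeros are then quoted. (This method was later
axiomatised in \cite{CMPX}.) A second route is due to Jegan and Hmaida.
Jegan \cite{J} showed that the bubble algebra is cellular in the sense of
\cite{GL}, and that fixing the colours on the boundary gives subalgebras which
are tensor products of Temperley--Lieb algebras. Hmaida \cite[\S4]{H1} showed
that such subalgebras decide semisimplicity, and used them to study the roots
of unity \cite{H2}. This route leaves the one-colour theorem to be proved.
That can be done with a recursion for Gram determinants \cite{We,RS}, with
Jones--Wenzl idempotents \cite{W,Y}, or by induction through the Jones basic
construction (see \cite{GW} for a recent general treatment).

In this paper we write down the isomorphism with a sum of matrix algebras
directly. There are two things to check. The map is multiplicative, because
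Euler characteristic is additive and $[k]+[k+2]=\delta\,[k+1]$. It is
bijective, because the height of a region cannot exceed its distance from the
western edge. We need no bilinear form, no cellular theory, no Jones--Wenzl
idempotents and no induction on $n$. Nor is there a reduction to one colour:
the Temperley--Lieb theorem is proved along with the rest.

The ingredients have a history in the one-colour case. The action on sequences
of heights is that of the solid-on-solid models \cite{ABF,P} (see also
\cite{Jo}), and weighting regions by Euler characteristic is familiar from
shadow state sums \cite{T}. The closest earlier work is that of Di Francesco,
Golinelli and Guitter \cite{DGG} on the meander determinant. They construct an
orthogonal basis of the Temperley--Lieb algebra, indexed by walks and
triangular with respect to the diagrams. By solving a recursion they then
express the change of basis as a selection rule times local height weights
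\cite[\S6]{DGG}. Redelmeier \cite{R} treats the half diagrams in a similar
spirit and obtains an explicit matrix decomposition. Thus neither the heights
nor the triangularity originate here. What we add is the observation that, if
the state sum is taken as the \emph{definition}, both of its properties can be
read off the picture, for all colours at once, and that they suffice to prove
the theorem.

Section~2 fixes notation, and the proof occupies sections~3 and~4. Section~5
shows that its hypothesis is necessary.

\section{Diagrams and modules}

\para Fix integers $n,N\geq1$, a field $K$, and a scalar $\delta_c\in K$ for
each \emph{colour} $c\in\{1,\dots,N\}$. Take a rectangle with $n$ marked
points on its northern edge and $n$ on its southern edge. A \emph{picture}
consists of a colouring of these points and, for each colour $c$, a copy of
the rectangle called \emph{sheet} $c$. This sheet carries finitely many
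disjoint simple curves: \emph{lines}, which join the points of colour $c$ in
pairs, and closed \emph{loops}. The curves meet the frame only at the ends of
lines, and are taken up to isotopy on each sheet separately. A \emph{diagram}
is a picture without loops.

The bubble algebra $T=T^N_n$ has the set $B_n$ of diagrams as a $K$-basis.
The product $dd'$ is zero unless the southern colours of $d$ agree with the
northern colours of $d'$. If they agree, we stack $d$ on top of $d'$ to get a
picture $d|d'$, and replace each loop on sheet $c$ by a factor $\delta_c$.
The case $N=1$ is the Temperley--Lieb algebra. The case treated in \cite{GM}
is $N=2$, with $\delta_c=q_c+q_c^{-1}$.

\para\label{standard} A line is \emph{propagating} if it runs from north to
south, and is an \emph{arc} otherwise. The \emph{index} of a diagram is the
vector $\lambda\in\N_0^N$ counting its propagating lines of each colour.
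Writing $|\lambda|=\sum_c\lambda_c$, the possible indices form the set
\[
 \Lambda_n=\{\lambda\in\N_0^N : n-|\lambda|\in2\N_0\}.
\]
Multiplication creates no propagating lines, so the diagrams with at most $k$
of them span an ideal $I_k$ (which is zero for $k<0$).

The \emph{lower half} of a diagram consists of its southern colours and
southern arcs. Fix the lower half of some diagram of index $\lambda$.
Left multiplication by a diagram gives zero, or preserves this lower half, or
loses propagating lines. The diagrams with this lower half are therefore a
basis of a left submodule of $T/I_{|\lambda|-1}$. This is the \emph{standard
module} $\Delta_n(\lambda)$.

\para Define the quantum integers of colour $c$ by
\begin{equation}\label{rec}
 [0]_c=0,\qquad [1]_c=1,\qquad [k]_c+[k+2]_c=\delta_c\,[k+1]_c .
\end{equation}
Throughout sections~3 and~4 we assume that
\begin{equation}\label{hyp}
 [m]_c\neq0\quad\text{for every colour $c$ and all $1\leq m\leq n$.}
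\end{equation}

\section{The height representation}

\subsection{Heights and weights}

\para A \emph{walk} is a sequence $u=(u_0,\dots,u_n)$ in $\N_0^N$ with
$u_0=0$, in which each step changes a single coordinate by $\pm1$. That
coordinate is the \emph{colour} of the step. The possible end points $u_n$ are
the elements of $\Lambda_n$. Let $V_\lambda$ be the vector space with basis
the walks ending at $\lambda$, and put
\[
 M=\bigoplus_{\lambda\in\Lambda_n}\End_K(V_\lambda).
\]
This algebra has a basis of matrix units $E_{u,v}$, one for each pair of walks
with the same end point.

\para The curves of a picture cut each sheet into compact \emph{regions}.
A \emph{height function} $h$ assigns an element of $\N_0$ to every region of
every sheet, so that on each sheet the region at the western edge has height
$0$, and the heights on the two sides of a curve differ by exactly $1$.

The marked points divide the northern edge into $n+1$ intervals. Each interval
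lies in one region of each sheet, and so receives a vector of $N$ heights.
Read from west to east these vectors form a walk $u(h)$, whose steps have the
colours of the northern points. The southern edge gives a walk $v(h)$ in the
same way. The two walks have the same end point, since no curve meets the
eastern edge.

\para Put $\mu_c(k)=[k+1]_c$ for $0\leq k<n$, and $\mu_c(k)=1$ for $k\geq n$.
By (\ref{hyp}) these scalars are non-zero. For a region $R$, let $\chi(R)$ be
its Euler characteristic (one minus the number of holes), and let $s(R)$ be
the number of components of its intersection with the southern edge. For a
picture $p$ define
\begin{equation}\label{rho}
 \rho(p)=\sum_h w(h)\,E_{u(h),v(h)},\qquad
 w(h)=\prod_c\ \prod_{R\text{ on sheet }c}\mu_c(h(R))^{\chi(R)-s(R)},
\end{equation}
where $h$ runs over the height functions of $p$. Note that $w(h)\neq0$.
The values on diagrams define a linear map $\rho:T\to M$.

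For example, take $N=1$ and $n=3$, and let $U_i$ be the diagram with an arc
joining $i$ to $i+1$ on both edges. In the basis $(0,1,0,1)$, $(0,1,2,1)$ of
$V_1$,
\[
 \rho(U_1)=\begin{pmatrix}\delta&0\\0&0\end{pmatrix},\qquad
 \rho(U_2)=\frac1\delta\begin{pmatrix}1&1\\ {[3]}&{[3]}\end{pmatrix}.
\]
In $U_2$ the eastern region has height $1$ and $s=2$, which gives the factor
$1/\delta$. The region inside the northern arc has height $0$ or $2$ and
$s=0$, which gives the factor $1$ or $[3]$.

\subsection{Composition}

\begin{pr}\label{mult}
For all diagrams $d,d'$ we have $\rho(d)\rho(d')=\rho(dd')$.
\end{pr}

\noindent\emph{Proof:} The product $\rho(d)\rho(d')$ is the sum of
$w(h)w(h')E_{u(h),v(h')}$ over the height functions $h$ of $d$ and $h'$ of
$d'$ with $v(h)=u(h')$. If the colours do not agree there are no such pairs,
and both sides vanish. Otherwise these pairs are exactly the height functions
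of $d|d'$.

A region of $d|d'$ is assembled from regions of $d$ and $d'$ by gluing along
intervals of the common edge. Each gluing lowers the total Euler
characteristic by one, and uses up one southern interval of a region of $d$.
So the exponent $\chi-s$ of the assembled region is the sum of the exponents
of its pieces. The weights therefore multiply, and
$\rho(d)\rho(d')=\rho(d|d')$.

Now delete the loops of $d|d'$ one at a time, always choosing a loop which is
innermost on its sheet. Suppose that deleting such a loop, on sheet $c$, turns
$p$ into $p'$. A height function of $p$ is a height function of $p'$, with
value $k$ say just outside the loop, together with a height $k'=k\pm1\geq0$
for the disc inside. The disc has $\chi-s=1$, and cutting it out lowers the
Euler characteristic of the surrounding region by one. So the weight in $p$ is
$\mu_c(k')/\mu_c(k)$ times the weight in $p'$.

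The loop passes through at least two of the $n$ points on the common edge.
Travelling along that edge from the west, we thus reach it after at most $n-2$
crossings, and so $k\leq n-2$. Hence
\[
 \sum_{k'}\frac{\mu_c(k')}{\mu_c(k)}=\frac{[k]_c+[k+2]_c}{[k+1]_c}=\delta_c ,
\]
where for $k=0$ the absent term is $[0]_c=0$. This gives
$\rho(p)=\delta_c\,\rho(p')$, which is the rule for removing a loop in $T$.
\hfill$\square$

\section{Triangularity and representation theory}

\subsection{The diagram basis}

\para\label{max} Let $d$ be a diagram. Each line cuts its sheet in two, so the
regions and lines of a sheet are the vertices and edges of a tree. Let
$h_d(R)$ be the distance in this tree from the western region to $R$. This is
a height function, and we write $u_d,v_d$ for its walks.

Any height function $h$ of $d$ starts from $0$ in the west and rises by at
most one across each line. Hence $h\leq h_d$. Comparing walks coordinate by
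coordinate, we get
\begin{equation}\label{ineq}
 u(h)\leq u_d,\qquad v(h)\leq v_d .
\end{equation}
Every region of a diagram touches the northern or the southern edge, so
equality holds in both only for $h=h_d$.

\para\label{bij} The walk $u_d$ steps up at the left end of each northern arc
and at each propagating line, and steps down at the right end of each northern
arc. The same holds for $v_d$ in the south. In particular both walks end at
the index of $d$.

Conversely, let $u,v$ be walks ending at $\lambda$. In each colour, read up
steps as opening brackets and down steps as closing brackets. Lines on one
sheet may not cross, so the arcs must join matching brackets. This leaves
$\lambda_c$ points of colour $c$ on each edge, none of them enclosed by an arc
of that colour, and there is exactly one non-crossing way to join them from
north to south. So $d\mapsto(u_d,v_d)$ is a bijection from $B_n$ to the pairs
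of walks with the same end point. Under it, fixing the lower half of $d$
amounts to fixing $v_d$.

\para By (\ref{ineq}),
\[
 \rho(d)=w(h_d)\,E_{u_d,v_d}+
 \bigl(\text{a combination of the $E_{u,v}$ with $(u,v)<(u_d,v_d)$}\bigr).
\]
By (\ref{bij}) each matrix unit is the leading term for exactly one diagram.
If we refine the partial order on pairs of walks to a total order, the matrix
of $\rho$ is therefore square and triangular, with non-zero diagonal entries
$w(h_d)$. Together with Proposition~\ref{mult} this proves

\begin{theo}\label{iso}
If {\rm(\ref{hyp})} holds, then
$\rho:T^N_n\to\bigoplus_{\lambda\in\Lambda_n}\End_K(V_\lambda)$ is an
isomorphism of algebras. In particular $T^N_n$ is split semisimple.
\end{theo}

\subsection{The standard modules}

\para By Theorem~\ref{iso} the irreducible modules are the $V_\lambda$. Let
$v\in V_\lambda$ be the walk of the lower half chosen in (\ref{standard}), and
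consider the homomorphism of left modules
\[
 T\to V_\lambda,\qquad x\mapsto\rho(x)\,v .
\]
By (\ref{ineq}), a diagram with fewer than $|\lambda|$ propagating lines has no
height function whose walks end at $\lambda$. So the map kills
$I_{|\lambda|-1}$, and induces a homomorphism $\Delta_n(\lambda)\to V_\lambda$.
This sends a basis diagram $d$, for which $v_d=v$, to $w(h_d)\,u_d$ plus a
combination of smaller walks. As $d$ varies, $u_d$ runs once through the basis
of $V_\lambda$. The map is again triangular with non-zero diagonal, and we
obtain

\begin{theo}\label{mod}
If {\rm(\ref{hyp})} holds, then $\Delta_n(\lambda)\cong V_\lambda$. The
standard modules $\Delta_n(\lambda)$, $\lambda\in\Lambda_n$, are thus
absolutely irreducible and pairwise non-isomorphic, and every irreducible
module is one of them. The dimension of $\Delta_n(\lambda)$ is the number of
walks ending at $\lambda$.
\end{theo}

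\section{Exceptional parameters and roots of unity}

\para Let $N\geq2$ and suppose that (\ref{hyp}) fails, say $[m]_r=0$ for a
colour $r$ and some $2\leq m\leq n$. Let $b$ be another colour. For
$1\leq i<m$ let $D_i$ be the diagram with colour sequence $r^mb^{n-m}$ on both
edges, a northern arc joining $i$ to $i+1$, a southern arc joining $1$ to $2$,
and no other arcs. Put
\[
 z=\sum_{i=1}^{m-1}(-1)^i\,[i]_r\,D_i .
\]
(The coefficients are those of the familiar null vector of the tridiagonal
Temperley--Lieb Gram matrix, the matrix which appears in \cite[\S5.2]{GM}.)
Then $z\in I_{n-2}$, and $z\notin I_{n-4}$ because $[1]_r=1$. We claim that
\begin{equation}\label{kill}
 I_{n-2}\,z\subseteq I_{n-4}.
\end{equation}

Let $d$ be a diagram in $I_{n-2}$. We may suppose that its southern colours
are $r^mb^{n-m}$, since otherwise $dz=0$. It has a southern arc, and an
innermost one joins adjacent points $k,k+1$, with $k\neq m$. If $|i-k|>1$ this
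arc joins two propagating lines of $D_i$, so that $dD_i\in I_{n-4}$. This
settles the case $k>m$.

If $k<m$, let $y$ be the diagram obtained from $d$ by removing this arc with
its two end points and reinserting them at the western end of the southern
edge. Removing a loop gives $dD_k=\delta_r y$, and straightening a zigzag gives
$dD_i=y$ when $|i-k|=1$. Hence
\[
 dz\equiv(-1)^k\bigl(\delta_r[k]_r-[k-1]_r-[k+1]_r\bigr)\,y=0
 \pmod{I_{n-4}} .
\]
The formula also holds for $k=1$ and $k=m-1$, because $[0]_r=[m]_r=0$. This
proves (\ref{kill}).

If $T$ were semisimple, the ideal $I_{n-2}$ would have an identity element
$f$, and (\ref{kill}) would give $z=fz\in I_{n-4}$, which is false. Combining
this with Theorems~\ref{iso} and~\ref{mod}, we have

\begin{theo}\label{crit}
Let $N\geq2$. Over any field, $T^N_n$ is semisimple if and only if
{\rm(\ref{hyp})} holds. Whenever it is semisimple, the standard modules form a
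complete set of pairwise non-isomorphic irreducible modules.
\end{theo}

\para It remains to put this in the form used in \cite{GM}. For $m\geq1$,
$[m]_c$ is a monic polynomial in $\delta_c$. Condition (\ref{hyp}) is therefore
the non-vanishing of a non-zero polynomial, and the standard modules are
generically irreducible. This is Theorem~1 of \cite{GM}, and Theorem~2 of that
paper is the last sentence of Theorem~\ref{crit}.

If $\delta_c=q_c+q_c^{-1}$, then (\ref{rec}) gives
\[
 (q_c-q_c^{-1})\,[m]_c=q_c^m-q_c^{-m},
\]
so $[m]_c=0$ forces $q_c^{2m}=1$. We recover Proposition~6 of \cite{GM}, for any
number of colours:

\begin{pr}
If no $q_c$ is a root of unity, then for every $n$ the algebra $T^N_n$ is
semisimple and all its standard modules are irreducible.
\end{pr}

In the other direction, let $N\geq2$. If some $q_c^2$ has finite order
$\ell>1$, then $[\ell]_c=0$ and $T^N_n$ is non-semisimple for all $n\geq\ell$.
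If $q_c=\pm1$, then $[m]_c=\pm m$. In characteristic $\ell>0$ the same
conclusion follows, but in characteristic zero such a colour causes no failure
of semisimplicity. Proposition~5 of \cite{GM}, which asserts non-semisimplicity
for some $n$ at every root of unity, should be read with this exception.

\section{Conclusions and discussion}

The semisimple structure of the bubble algebra follows from the formula
(\ref{rho}) and the inequality $h\leq h_d$. The only representation theory we
have used is the description of the modules and ideals of a semisimple
algebra. The criterion of Theorem~\ref{crit} can also be extracted from
\cite{J,H1} together with the known criterion for the Temperley--Lieb algebra
\cite{We,RS}, so our claim is to the proof rather than to the criterion.

The argument gives every matrix entry of every diagram in every irreducible
representation, as either zero or a single product of quantum integers and
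their inverses. No square roots occur, and we divide only by the scalars in
(\ref{hyp}). The isomorphisms of Theorems~\ref{iso} and~\ref{mod} therefore
hold, with the same proofs, over any commutative ring in which those scalars
are units. When (\ref{hyp}) fails the weights are no longer invertible, and the
method does not describe the radicals of the standard modules. For these, over
the complex numbers, see \cite{H2}.

\begin{thebibliography}{99}

\bibitem{ABF} G E Andrews, R J Baxter and P J Forrester, Eight-vertex SOS model
and generalized Rogers--Ramanujan-type identities, \emph{J. Stat. Phys.}
{\bf35} (1984) 193.

\bibitem{CMPX} A Cox, P Martin, A Parker and C Xi, Representation theory of
towers of recollement: theory, notes, and examples, \emph{J. Algebra}
{\bf302} (2006) 340.

\bibitem{DGG} P Di Francesco, O Golinelli and E Guitter, Meanders and the
Temperley--Lieb algebra, \emph{Commun. Math. Phys.} {\bf186} (1997) 1;
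arXiv:hep-th/9602025.

\bibitem{GW} F M Goodman and H Wenzl, Semisimplicity criteria for algebras with
a Jones basic construction, arXiv:2605.08649.

\bibitem{GL} J J Graham and G I Lehrer, Cellular algebras, \emph{Invent. Math.}
{\bf123} (1996) 1.

\bibitem{GM} U Grimm and P P Martin, The bubble algebra: structure of a
two-colour Temperley--Lieb algebra, \emph{J. Phys. A} {\bf36} (2003) 10551;
arXiv:math-ph/0307017.

\bibitem{GP} U Grimm and P A Pearce, Multi-colour braid-monoid algebras,
\emph{J. Phys. A} {\bf26} (1993) 7435.

\bibitem{H1} M M Hmaida, A cellular algebra with specific decomposition of the
unity, arXiv:1701.08411.

\bibitem{H2} M M Hmaida, The bubble algebras at roots of unity,
arXiv:1701.07292.

\bibitem{J} M Jegan, \emph{Homomorphisms between bubble algebra modules},
PhD thesis, City University London, 2013.

\bibitem{Jo} V F R Jones, The planar algebra of a bipartite graph, in
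\emph{Knots in Hellas '98}, World Scientific, 2000.

\bibitem{P} V Pasquier, Two-dimensional critical systems labelled by Dynkin
diagrams, \emph{Nucl. Phys. B} {\bf285} (1987) 162.

\bibitem{R} C E I Redelmeier, Representations of the Temperley--Lieb algebra
via a new inner product on half-diagrams, arXiv:1012.0640.

\bibitem{RS} D Ridout and Y Saint-Aubin, Standard modules, induction and the
structure of the Temperley--Lieb algebra, \emph{Adv. Theor. Math. Phys.}
{\bf18} (2014) 957.

\bibitem{TL} H N V Temperley and E H Lieb, \emph{Proc. R. Soc. Lond. A}
{\bf322} (1971) 251.

\bibitem{T} V G Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds},
de Gruyter, 1994.

\bibitem{W} H Wenzl, On sequences of projections, \emph{C. R. Math. Rep. Acad.
Sci. Canada} {\bf9} (1987) 5.

\bibitem{We} B W Westbury, The representation theory of the Temperley--Lieb
algebras, \emph{Math. Z.} {\bf219} (1995) 539.

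\bibitem{Y} S Yamagami, A categorical and diagrammatical approach to
Temperley--Lieb algebras, arXiv:math/0405267.

\end{thebibliography}

\end{document}
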